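# A Constant Approximation for Capacitated Colorful $k$-Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Capacitated Colorful $k$-Center (CCkC) problem, we are given $n$ points in a metric space, divided into $\gamma$ color classes, a requirement for each class, and a capacity $U$. The goal is to open at most $k$ centers and serve the required number of points of every color, so that no center serves more than $U$ points and the largest service distance is minimized. Constant approximations are known for one color [Cygan and Kociumaka, STACS 2014], and for a fixed number of colors without capacities [Anegg et al., IPCO 2020; Jia et al., IPCO 2020]. To our knowledge, none was known with capacities and even two colors. We give a deterministic polynomial time $O(1)$-approximation for every fixed $\gamma$ that violates no constraint. Its ratio is $O(\gamma 8^\gamma)$ and its running time is $n^{O(\gamma)}$. When $\gamma$ is unbounded, no finite ratio is possible unless P = NP.

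## 1 Introduction

Let $(P,d)$ be a metric space on $n$ points, where distinct points may share a location. In the *Capacitated Colorful $k$-Center* (CCkC) problem, $P$ is partitioned into color classes $P_1,\dots,P_\gamma$. We are also given requirements $m_1,\dots,m_\gamma$ and positive integers $k$ and $U$. A solution consists of a set $Z\subseteq P$ of at most $k$ centers, a set $X\subseteq P$ of served points, and an assignment $\phi:X\to Z$ such that

$$|X\cap P_t|\ge m_t \ \text{ for every color } t,\qquad |\phi^{-1}(z)|\le U \ \text{ for every } z\in Z .$$

The objective is to minimize the radius $\max_{p\in X}d(p,\phi(p))$. This is the version with *hard* capacities. With *soft* capacities, $Z$ may be a multiset whose copies act as different centers. The problem models a service with limited resources, in which some clients must be left out but every group of clients is guaranteed its share.

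Two special cases are well understood. For $\gamma=1$ we get uniform capacitated $k$-center with outliers. Cygan and Kociumaka [9] gave a $23$-approximation for it with hard capacities and a $13$-approximation with soft capacities. For $U=n$ we get colorful $k$-center, introduced by Bandyapadhyay et al. [4], who obtained twice the optimal radius using $k+\gamma-1$ centers. True approximations for fixed $\gamma$, with ratios $4$ and $3$, were found by Anegg et al. [2] and Jia et al. [13], respectively. Some restriction on $\gamma$ is necessary: for unbounded $\gamma$ it is NP-hard to decide whether the optimal radius is zero [2].

Neither line of work applies to CCkC. The colorful algorithms rely on the fact that one center with an enlarged radius can serve all the points around it. A center that is already full gains nothing from a larger radius. The algorithm of [9] decides which regions to serve by ranking them according to a single number. With several colors there is no such ranking, and choosing the regions is a multi-dimensional subset sum problem. This leaves the question of whether capacities and color requirements can be met together within a constant factor of the optimal radius.

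### 1.1 Our Results and Techniques

We answer this question in the affirmative.

- For CCkC, with hard or soft capacities, we obtain a deterministic $O(\gamma 8^\gamma)$-approximation in time $n^{O(\gamma)}$ (Theorem 10). It opens at most $k$ centers, respects the capacity, and meets every requirement.
- For fixed $\gamma$, we also obtain constant approximations when the color classes overlap, and for the supplier version with soft capacities (Section 5).

We divide the points into three classes. A point is *abundant* if many points of its own color lie near it. The other points are *heavy* or *light*, depending on how many such other points lie near them. Each class is treated differently.

Light points are too sparse to fill a center, so we treat them as an uncapacitated instance, using the partition of Anegg, Vargas Koch and Zenklusen [3]. Their guarantee concerns only the total coverage of each color. We show that it also holds locally: every covered point can be replaced by a nearby point of the same color. Locality lets us repair the capacities by exchanges between nearby centers.

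Heavy points form well-separated groups of bounded diameter, and we keep each group intact.

Abundant points may form long chains along which centers share their load. Which chains are used depends on the unknown optimal solution, and this is the main difficulty. We show that one bit per color is enough to describe them. Indeed, $U$ served points of a color can be moved, together with one center, between any two regions that are rich in this color, however far apart the regions are. If the color is in high demand, such moves put a full load into *every* region that is rich in it, and all of these regions can then pass load to their neighbors. If it is in low demand, such moves let every region meet its share from its own points. After guessing the $\gamma$ bits, the remaining problem can be solved exactly by dynamic programming.

Moving a center to an unserved dense region also appears, for one color, in the skeleton argument of [9]. Our last step passes remainders along a spanning tree, an idea due to Khuller and Sussmann [14].

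### 1.2 Related Work

Uniform capacitated $k$-center was introduced by Bar-Ilan et al. [5]. Khuller and Sussmann [14] obtained ratio $6$ for hard capacities and $5$ for soft capacities. For non-uniform capacities, Cygan et al. [8] gave the first constant ratio, which An et al. [1] improved to $9$. With non-uniform capacities and outliers, the ratio in [9] is $25$. Ding et al. [10] added lower bounds on the cluster sizes. All of these works have a single coverage requirement.

Charikar et al. [6] gave a greedy $3$-approximation for $k$-center with outliers, and Chen et al. [7] adapted it to matroid constraints. Inamdar and Varadarajan [12] applied the greedy procedure to one color after another. Building on these works, [3] obtained $O(2^\gamma)$-approximations for uncapacitated colorful problems with a knapsack or a linear matroid constraint, as well as a $7$-approximation in the knapsack case. Goyal and Jaiswal [11] handle many constrained versions of $k$-center with outliers, in time exponential in $k$.

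### 1.3 Paper Outline

Section 2 fixes the parameters and classifies the points. Section 3 reviews the partition of [3] and proves its local guarantee. Section 4 contains the algorithm and its analysis. Section 5 treats two variants, and Section 6 lists open problems.

## 2 Preliminaries

For $p\in P$, let $B(p,r)=\{q\in P: d(p,q)\le r\}$. For a set or multiset $S$, let $B(S,r)=\bigcup_{p\in S}B(p,r)$. The distance between two sets is the smallest distance between their points.

We design a procedure with the following guarantee, for some $\rho=O(\gamma 8^\gamma)$. Given $r>0$ such that a soft solution of radius at most $r$ exists, it returns a hard solution of radius at most $\rho r$. We run it for every positive pairwise distance $r$. To cover the case of optimum zero, we also run it for one $r>0$ such that $\rho r$ is below all positive distances. We then return the best solution found. By scaling, assume from now on that $r=1$.

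We use the following parameters, which depend only on $\gamma$:

$$D=10(2^\gamma-1),\qquad s=2D+6,\qquad \Delta=2s+D,\qquad R=24\gamma\Delta,\qquad W=3\cdot 4^\gamma R .$$

A point $p\in P_t$ is *abundant* if $|B(p,R)\cap P_t|\ge 3U$, and *scarce* otherwise. A scarce point $p$ is *heavy* if $B(p,2D+2)$ contains more than $U/2$ scarce points, counting all colors. Otherwise it is *light*. Let $Q$ be the set of light points.

**Observation 1.**

1. *A ball of radius $D+1$ contains at most $U/2$ light points.*
2. *A set of diameter at most $R$ contains fewer than $3\gamma U$ scarce points.*

*Proof.* If a ball of radius $D+1$ contains a light point $p$, then it lies inside $B(p,2D+2)$. This proves (1). If a set of diameter at most $R$ contains a scarce point $p\in P_t$, then it lies inside $B(p,R)$, and so it has fewer than $3U$ points of color $t$. Summing over the colors proves (2). ∎

Join two heavy points by an edge if their distance is at most $\Delta$. The connected components of this graph are the *heavy groups*.

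**Lemma 2.** *Every heavy group has diameter less than $R/2$.*

*Proof.* Suppose a group contains points $p$ and $q$ with $d(p,q)\ge R/2=12\gamma\Delta$, and take a path from $p$ to $q$ in the graph. For $j=0,\dots,6\gamma-1$, let $p_j$ be the first point on the path with $d(p,p_j)\ge 2j\Delta$. Since edges have length at most $\Delta$,

$$2j\Delta\le d(p,p_j)<(2j+1)\Delta .$$

Thus any two of the points $p_j$ are at distance more than $\Delta$, and $\Delta>4D+4$. Hence the $6\gamma$ balls $B(p_j,2D+2)$ are disjoint. Each $p_j$ is heavy, so together these balls contain more than $3\gamma U$ scarce points. They all lie in $B(p,12\gamma\Delta)$, which has diameter at most $R$. This contradicts Observation 1(2). ∎

## 3 The Partition of [3] and Its Locality

Lemma 3 below is a local version of the main structural result of [3]. That result partitions the points into parts of diameter at most $10(2^\gamma-1)$ with the following property. For any set $Z$ of centers, some of the parts can be matched to distinct centers within distance $1$, so that the matched parts contain at least as many points of each color as $B(Z,1)$.

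This is not enough when there are capacities. A center that receives more green points may have to drop blue points, while the center that is relieved of green points may have no blue points near it. We need to know that coverage moves only a short distance. The construction below is essentially that of [3]. What we add is the map $\psi$, and we give a full proof.

**Lemma 3.** *In polynomial time, one can partition $Q$ into sets of diameter at most $D$, called atoms, with the following property. For every multiset $Z$ of points of $P$, some of the atoms can be given owners in $Z$ such that:*

1. *Every center owns at most one atom, and is within distance $1$ of that atom.*
2. *There is a color-preserving injection $\psi$ from $Q\cap B(Z,1)$ into the union of the owned atoms, with $d(p,\psi(p))\le D+2$ for all $p$.*

*Proof.* We show by induction on $t$ that the statement holds with $Q\cap(P_1\cup\dots\cup P_t)$ in place of $Q$ and $D_t=10(2^t-1)$ in place of $D$. The case $t=0$ is trivial. Let $t\ge1$, call the atoms for $t-1$ *old*, and put $T=Q\cap P_t$.

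*The atoms.* Let $T_1=T$. For $i=1,2,\dots$, as long as $T_i\ne\emptyset$, do the following.

- Choose $f_i\in P$ maximizing $|B(f_i,1)\cap T_i|$, and put $G_i=B(f_i,1)\cap T_i$.
- Let $A_i$ be the union of $B(f_i,3)\cap T_i$ and all old atoms within distance $5$ of $f_i$ that have not been absorbed yet. These old atoms are now *absorbed*.
- Put $T_{i+1}=T_i\setminus A_i$.

Each $G_i$ is nonempty, so the process ends. The new atoms are the sets $A_i$ and the old atoms that were never absorbed. Their diameter is at most $2(5+D_{t-1})=D_t$.

*The owners.* Fix $Z$, and take the old owners and the old map $\psi$ given by induction. Say that $z\in Z$ *touches* $A_i$ if $B(z,1)\cap A_i\cap T\neq\emptyset$, or if the old atom owned by $z$ was absorbed in $A_i$. In both cases $d(z,A_i)\le1$. Moreover:

$(\ast)$ If $z$ touches $A_i$ and owned an old atom, then that atom was absorbed at step $i$ or earlier.

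This is immediate in the second case. In the first case $d(z,f_i)\le 4$, so the old atom is within distance $5$ of $f_i$.

We process the steps $i$ in order. Call a center *free* if it has not been chosen at an earlier step.

- If some free center $z$ has $B(z,1)\cap G_i\ne\emptyset$, choose one such center as the owner $z_i$ of $A_i$. The step has *type 1*.
- Otherwise, if some free center touches $A_i$, choose one such center as the owner $z_i$. The step has *type 2*.
- Otherwise, $A_i$ has no owner.

In both types, $z_i$ touches $A_i$. An old atom that was never absorbed keeps its old owner, if it had one. By $(\ast)$, that owner is not chosen at any step. Hence (1) holds.

Suppose that an old atom with old owner $z$ is absorbed in $A_j$. By $(\ast)$, $z$ touches no $A_i$ with $i<j$, so it is free at step $j$. It touches $A_j$, and therefore $A_j$ has an owner. Thus the old map $\psi$ still takes its values in owned atoms.

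*The map on color $t$.* For each step $i$ of type 2, let $Y_i=B(z_i,1)\cap T_i$. By the choice of $f_i$ we have $|Y_i|\le|G_i|$, so we can fix an injection $Y_i\to G_i$. Let $p\in T\cap B(Z,1)$. If $p$ belongs to some $Y_i$, take the first such $i$ and let $\psi(p)$ be the image of $p$ in $G_i$. Otherwise let $\psi(p)=p$.

In the first case, $\psi(p)$ lies in the owned atom $A_i$, and

$$d(p,\psi(p))\le d(p,z_i)+d(z_i,A_i)+D_t\le D_t+2 .$$

The sets $G_i$ are disjoint, so $\psi$ is injective on these points.

Now suppose $p$ belongs to no $Y_i$. Let $p\in A_j$, and let $z\in Z$ satisfy $d(p,z)\le1$. We claim that $z$ is free at step $j$. If not, then $z=z_i$ for some $i<j$, and $p\in T_i$. If step $i$ has type 1, then $d(p,f_i)\le3$ and so $p\in A_i$. If it has type 2, then $p\in Y_i$. Both are impossible, which proves the claim.

Since $z$ is free at step $j$ and touches $A_j$, this atom has an owner. Also, if $p\in G_j$, then step $j$ has type 1. So $p$ lies in an owned atom and outside the sets $G_i$ of all type 2 steps. Hence $\psi$ is injective, and (2) holds. ∎

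## 4 The Algorithm for CCkC

The algorithm computes the atoms and merges them into larger sets called cells. It then decides how many points of each color to serve in each cell, and finally forms the clusters. The atoms and the cells do not depend on any solution. The changes that we make to an optimal solution are needed only in the analysis.

### 4.1 Rerouting the Light Points

We first modify a solution so that each center takes its light points from a single atom.

**Lemma 4.** *Suppose that a soft solution of radius at most $1$ exists. Then there is a soft solution in which every center $z$ has an anchor $\alpha(z)\in P$ such that:*

1. *Every light point served by $z$ lies in the same atom as $\alpha(z)$.*
2. *Every other point served by $z$ is within distance $s$ of $\alpha(z)$.*

*Proof.* Let $(Z,X,\phi)$ be the given solution, and apply Lemma 3 to $Z$. If $z$ owns an atom, let $\alpha(z)$ be a point of that atom within distance $1$ of $z$. Otherwise let $\alpha(z)=z$.

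Think of each center as having $U$ slots. Each served point occupies one slot of its center, and the remaining slots are empty. For $p\in X\cap Q$, let $o(p)$ be the owner of the atom that contains $\psi(p)$.

Fix a center $z$. By Observation 1(1), it serves at most $U/2$ light points, so at least $U/2$ of its slots hold no light point. The points $\psi(p)$ with $o(p)=z$ are distinct light points in $B(z,D+1)$, so there are at most $U/2$ of them. Hence, for every $p\in X\cap Q$, we can reserve a separate slot of $o(p)$ that holds no light point.

Each $p\in X\cap Q$ is now associated with two slots, the one that it occupies and the one reserved for it. All of these slots are distinct. For every such $p$, do the following.

- Remove $p$ from its slot.
- Move the content of the reserved slot, if any, into the vacated slot.
- Put $\psi(p)$ into the reserved slot.

After all these exchanges, the served set is $(X\setminus Q)\cup\psi(X\cap Q)$. Since $\psi$ is injective and preserves colors, this set has as many points of each color as $X$. No center serves more than $U$ points, and (1) holds by construction.

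A point $q\in X\setminus Q$ moves at most once. If it moves from $o(p)$ to $\phi(p)$, then

$$d(q,\phi(p))\le d(q,o(p))+d(o(p),\psi(p))+d(\psi(p),p)+d(p,\phi(p))\le 1+(D+1)+(D+2)+1=s-1 .$$

Every anchor is within distance $1$ of its center, so (2) follows. ∎

### 4.2 Forming the Cells

Call a set *$t$-rich* if it contains at least $3U$ points of color $t$.

**Lemma 5.** *In polynomial time, one can partition $P$ into sets of diameter at most $W$, called cells, such that:*

1. *Every atom lies in one cell.*
2. *For every heavy point $q$, the ball $B(q,s)$ lies in one cell.*
3. *For every abundant point $q\in P_t$, each cell that meets $B(q,s)$ is $t$-rich.*

*Proof.* Each of the three properties, once it holds, is preserved when parts are merged. We start with the partition that consists of the atoms and the singletons of $P\setminus Q$. It satisfies (1), and its parts have diameter at most $D$.

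For each heavy group $H$, merge all parts that meet $B(H,s)$. No part is claimed by two groups, since the two groups would then be within distance $2s+D=\Delta$. Now (2) holds. By Lemma 2, all diameters are at most $R/2+2s+2D\le R$.

Next, we perform one round for each color $t$. Let $w$ be the current bound on the diameters. Choose a maximal set $V$ of abundant points of $P_t$ with pairwise distances greater than $2R+w$. A part meets at most one of the balls $B(v,R)$ with $v\in V$. If it meets one, assign it to that $v$. If it meets none, but meets $B(q,s)$ for some abundant $q\in P_t$, assign it to one $v\in V$ with $d(q,v)\le 2R+w$. Such a $v$ exists by maximality.

Merge the parts that are assigned to the same $v$. The merged part contains $B(v,R)$, so it is $t$-rich. This gives (3) for color $t$. All points of the merged part are within distance $(2R+w)+s+w\le 3R+2w$ of $v$. So the new bound on the diameters is $w'=4w+6R$, that is, $w'+2R=4(w+2R)$. Starting from $w=R$, the bound after $\gamma$ rounds is $3\cdot4^\gamma R-2R\le W$. ∎

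### 4.3 Rerouting the Abundant Points

Let $E$ be a set of colors. A cell is *active* if it is $t$-rich for some $t\in E$. Two active cells are *adjacent* if their distance is at most $s$. A *block* is either a connected component of active cells under this adjacency, or a single inactive cell.

An *$E$-plan* consists of an integer $a(C,t)$ for each cell $C$ and color $t$. It stands for the number of points of $C\cap P_t$ to be served. For a block $K$, write $a(K)=\sum_{C\in K}\sum_t a(C,t)$. A plan must satisfy the following constraints.

$$0\le a(C,t)\le |C\cap P_t| \qquad\text{for every cell } C \text{ and color } t, \tag{P1}$$

$$\sum_C a(C,t)\ge m_t \qquad\text{for every color } t, \tag{P2}$$

$$\sum_t a(C,t)\ge U \qquad\text{for every active cell } C, \tag{P3}$$

$$\sum_{\text{blocks } K}\big\lceil a(K)/U\big\rceil\le k. \tag{P4}$$

The next lemma is the main step of the analysis.

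**Lemma 6.** *If a soft solution of radius at most $1$ exists, then an $E$-plan exists for some set $E$ of colors.*

*Proof.* Take the solution of Lemma 4. The *home* of a center is the cell that contains its anchor. Consider a point $p\in P_t$ served by a center $z$. Lemmas 4 and 5 give the following.

- (a) If $p$ is scarce, then $p$ lies in the home of $z$. For light $p$, this is because $p$ and $\alpha(z)$ lie in one atom. For heavy $p$, it is because both lie in $B(p,s)$.
- (b) If $p$ is abundant, then the cell of $p$ and the home of $z$ are both $t$-rich, and their distance is at most $s$. This is because $p$ and $\alpha(z)$ both lie in $B(p,s)$.

*Choosing $E$.* Let $N_t$ be the number of $t$-rich cells, and let $M_t$ be the number of served points of color $t$ that lie in these cells. Define

$$E=\{t: M_t\ge 2U N_t\}.$$

*The initial numbers.* We charge each served point of color $t$ to a cell. If $t\in E$, it is charged to its own cell. If $t\notin E$, it is charged to the home of its center. Let $a(C,t)$ be the number of points of color $t$ charged to $C$. Then (P2) holds.

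By (a) and (b), the two cells to which a point of color $t$ might be charged are either equal or both $t$-rich. This has two consequences. First, a cell that is not $t$-rich is charged only with its own points of color $t$. Second,

$$\sum_{C\ t\text{-rich}}a(C,t)=M_t .$$

In particular, (P1) can fail only for pairs $(C,t)$ such that $t\notin E$ and $C$ is $t$-rich.

Next, every point is charged to a cell in the same block as the home of its center. This is clear if $t\notin E$ or if the point is scarce. If $t\in E$ and the point is abundant, then by (b) the two cells are active, and they are equal or adjacent. Therefore, if $k_K$ centers have their homes in the block $K$, then $a(K)\le Uk_K$. Since $\sum_K k_K\le k$, (P4) holds.

*Transfers.* A *transfer* of color $t$ subtracts $U$ from $a(C,t)$ and adds $U$ to $a(C',t)$, where $C$ and $C'$ are any two $t$-rich cells. It preserves (P2) and the sum $M_t$. It also preserves (P4). Indeed, if $C$ and $C'$ are in the same block, no term of (P4) changes. Otherwise one term decreases by exactly $1$ and another increases by exactly $1$. We apply transfers to each color separately.

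Let $t\in E$. Suppose that some $t$-rich cell $C'$ has $a(C',t)<U$. The average over the $t$-rich cells is at least $2U$, so some $t$-rich cell $C$ has $a(C,t)>2U$. Transfer from $C$ to $C'$. Afterwards,

$$a(C,t)>U\qquad\text{and}\qquad U\le a(C',t)<2U\le |C'\cap P_t| .$$

So (P1) still holds for color $t$, and the number of $t$-rich cells with value below $U$ has decreased. We repeat until none is left. Once this has been done for all $t\in E$, (P3) holds.

Let $t\notin E$. Suppose that some $t$-rich cell $C$ has $a(C,t)>3U$. The average over the $t$-rich cells is less than $2U$, so some $t$-rich cell $C'$ has $a(C',t)<2U$. Transfer from $C$ to $C'$. Afterwards $a(C,t)>0$ and $a(C',t)<3U$, so the total excess above $3U$ has decreased. We repeat until every $t$-rich cell $C$ has $a(C,t)\le 3U\le|C\cap P_t|$. Then (P1) holds for color $t$.

The transfers of colors outside $E$ do not affect (P3), which is satisfied by the colors in $E$ alone. Hence the final numbers form an $E$-plan. ∎

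### 4.4 Computing a Plan

**Lemma 7.** *Given $E$, one can find an $E$-plan, or decide that none exists, in time $n^{O(\gamma)}$.*

*Proof.* Order the cells so that the cells of each block are consecutive, and process them by dynamic programming. The state after a prefix of the cells records:

- the number of points of each color chosen so far;
- the number of points chosen in the current block;
- the sum of $\lceil a(K)/U\rceil$ over the completed blocks.

Each of these $\gamma+2$ integers lies between $0$ and $n$. For the next cell $C$, we try all vectors $(a(C,t))_{t}$ that satisfy (P1) and, if $C$ is active, (P3). There are at most $(n+1)^\gamma$ of them. A plan exists exactly when some reachable final state satisfies (P2) and (P4), and it is recovered by following back pointers. ∎

### 4.5 Combining the Cells

Constraint (P4) allows only one partially filled center in each block. We achieve this by passing remainders along a tree, as in [14]. Constraint (P3) ensures that no point has to be passed more than once.

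**Lemma 8.** *Given an $E$-plan, one can compute in polynomial time a hard solution of radius at most $3W+2s$.*

*Proof.* For each $C$ and $t$, select any $a(C,t)$ points of $C\cap P_t$. This is possible by (P1), and the selected points meet the requirements by (P2). It remains to divide them into clusters.

Consider a block $K$. Take a rooted spanning tree of its cells in which the ends of each edge are adjacent, and process the cells from the leaves to the root. When a cell $C$ is processed, it holds its own selected points and the points sent by its children. Let $b\in\{0,\dots,U-1\}$ be the number of points that it holds, modulo $U$.

If $C$ is not the root, then $K$ has more than one cell, so $C$ is active. By (P3), it has at least $U$ selected points of its own. It sends $b$ of *its own* points to its parent, and divides the remaining points that it holds into clusters of size exactly $U$. The root divides all the points that it holds into clusters of size $U$ and at most one smaller nonempty cluster.

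The block thus produces $\lceil a(K)/U\rceil$ clusters. By (P4), there are at most $k$ clusters in total. Each cluster lies in the union of one cell and its children, so its diameter is at most $3W+2s$. Open one point of each cluster as its center. The clusters are disjoint, and hence the centers are distinct. ∎

The procedure described in Section 2 can now be assembled.

**Lemma 9.** *If a soft solution of radius at most $1$ exists, then a hard solution of radius $O(\gamma8^\gamma)$ can be found in time $n^{O(\gamma)}$.*

*Proof.* Classify the points, and compute the atoms and the cells by Lemmas 3 and 5. Apply Lemma 7 to each of the $2^\gamma$ sets $E$. By Lemma 6, a plan is found for at least one of them. Lemma 8 turns it into a solution of radius at most $3W+2s$. Finally, $\Delta=5D+12=O(2^\gamma)$, so $3W+2s=216\gamma4^\gamma\Delta+2s=O(\gamma8^\gamma)$. ∎

Every hard solution is also a soft solution. Trying all radii as in Section 2 therefore gives our main result.

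**Theorem 10.** *CCkC, with hard or with soft capacities, has a deterministic $O(\gamma8^\gamma)$-approximation that runs in time $n^{O(\gamma)}$. In particular, it has a polynomial time constant approximation for every fixed number of colors.*

## 5 Overlapping Colors and the Supplier Case

Suppose first that a point may have several colors, or none. Without capacities, such a point can be replaced by one copy for each of its colors. Here the copies would use extra capacity, so we use a different reduction.

**Corollary 11.** *For fixed $\gamma$, CCkC with overlapping color classes has a polynomial time $O(1)$-approximation.*

*Proof.* Define the type of a point to be its set of colors. There are at most $2^\gamma$ types, and they partition $P$. Guess how many points of each type an optimal solution serves, which gives at most $(n+1)^{2^\gamma}$ possibilities. For each guess that meets the original requirements, apply Theorem 10 with the types as colors and the guessed numbers as requirements. Return the best solution found. ∎

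In the supplier version, the centers must be opened at a given set $F$ of sites in the same metric space as $P$.

**Corollary 12.** *The supplier version of CCkC with soft capacities has an $O(\gamma8^\gamma)$-approximation that runs in time $|F|^{O(1)}n^{O(\gamma)}$.*

*Proof.* Guess the optimal radius $r$, and delete the points that are farther than $r$ from $F$. Moving the center of each nonempty optimal cluster to a point of that cluster gives a CCkC solution of radius at most $2r$ on the remaining points. Theorem 10 therefore finds one of radius $O(\gamma8^\gamma)\,r$. Replace each of its centers by a separate copy of the nearest site. This increases the radius by at most $r$. ∎

## 6 Conclusion

We have shown that a uniform capacity and any fixed number of color requirements can be met together, with $k$ centers, within a constant factor of the optimal radius. The constant is large, and we have not tried to optimize it. It would be interesting to obtain a ratio that is independent of $\gamma$, as is known without capacities [2, 13].

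Our proof does not cover non-uniform capacities, or the supplier version with hard capacities. In both settings, a region that is rich in a color may have no suitable center available, and so the transfers in Lemma 6 can fail. Both problems have constant approximations for one color [9], and we leave them open for two or more colors.
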